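\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\EP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}

\begin{document}
\title{Exact Regression under Massart Corruption\\ for Arbitrary Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In regression with Massart corruption, each response falls into the hands of an adversary with probability $\eta<1/2$, and the coefficient vector is to be recovered exactly. Without moment or conditioning assumptions on the $d$ predictors, the best available polynomial-time guarantee asks for about $d^3$ observations. This work determines the exact sample size threshold. We balance the leverages of the design by a ridge-penalized log-determinant program and then solve one semidefinite program. The estimator succeeds with $(1+o(1))\,d\log d/\{\rho(1-2\sqrt{\eta(1-\eta)})\}$ observations, where $\rho$ measures how much mass the predictors place outside subspaces, and a minimax lower bound matches this size, constant included. For an arbitrary fixed design, all but $O(d\log d)$ of the true responses are recovered. For ReLU regression we lower the known sample size from cubic to nearly quadratic, and show that distribution-free learning is intractable under the sparse noisy parity assumption, which answers a question of Diakonikolas, Park and Tzamos.
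\end{abstract}

\section{Introduction}

Regression data often contain responses that are grossly wrong. A faulty sensor or a mismatched record can produce any value at all, although which observations are hit is largely a matter of chance. This paper studies how many observations are needed to undo such errors when little is known about the predictors.

Let $X=[x_1,\ldots,x_n]^\top\in\R^{n\times d}$ be the design matrix. Let $S\subset\{1,\ldots,n\}$ contain each index with probability $\eta\in(0,1/2)$, independently across indices and independently of $X$. We observe $X$ and $y$, where
\begin{equation}\label{model}
y_i=x_i^\top\theta^*\qquad\text{for all } i\notin S .
\end{equation}
The responses in $S$ are set by an adversary who sees $X$, $S$ and $\theta^*$, and who may leave some of them unchanged. This is the real-valued form of the bounded noise of \citet{MN06}, as formulated by \citet{DPT21}. The goal is to find $\theta^*$ exactly. Equivalently, one wants to decode an arbitrary real linear code from errors with random locations and arbitrary values.

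For Gaussian and other well-spread designs, $\ell_1$ regression and hard thresholding succeed even when $S$ is chosen adversarially \citep{CT05,BJK15}. For general designs, adversarial locations make the problem computationally hard \citep{Kha95,HM13}. Random locations do not rescue the usual estimators, because one corrupted point of high leverage can control the fit.

Two earlier works treat general designs. \citet{CKMY21} require the retained observations to reproduce the Gram matrix in the spectral order, and reach the breakdown point $1/2$ by a sum-of-squares relaxation. Their error bound involves the norms of $\theta^*$ and of the predictors, and it does not give exact recovery. \citet{DPT21} is the closest work to ours. They put the predictors in radial isotropic position \citep{Bar98,For02} before running $\ell_1$ regression. If the $x_i$ are i.i.d.\ and no hyperplane through the origin has mass above $1-\rho$, their method recovers $\theta^*$ in polynomial time from $\tilde O(d^3/\{\rho(1-2\eta)^2\})$ observations. To our knowledge this bound has not been improved, and it has been unknown whether computational efficiency forces a sample size well above $d$. The same authors obtained a cubic bound for ReLU regression under an identifiability condition. They left open whether a ReLU can be learned efficiently without that condition.

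We show that in the linear model efficiency costs nothing in the minimax sense, even in the leading constant. Our \emph{balanced spectral majority} (\textbf{BSM}) estimator borrows row rescaling from \citet{DPT21} and a spectral constraint from \citet{CKMY21}. The sharp result comes from an explicit failure bound in terms of the matroid of the design, together with a convex-order inequality. The latter shows that weights computed from the sample are as good as weights computed from the unknown population. We also improve the ReLU bound and give a conditional negative answer to the open question.

Section \ref{sec:not} fixes the notation, and Section \ref{sec:bsm} defines the estimator. Its computation is treated in Section \ref{sec:comp} and its failure probability in Section \ref{sec:ana}. Section \ref{sec:low} gives matching lower bounds, and Section \ref{sec:relu} turns to the ReLU. The Appendix holds the proofs.

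\section{Notation}\label{sec:not}

We write $[n]=\{1,\ldots,n\}$, use $\succeq$ for the semidefinite order and $\otimes$ for the Kronecker product, and let $C$ denote universal constants. Put
\[
\gamma=1-2\eta,\qquad Z=2\sqrt{\eta(1-\eta)},
\]
so that $\log(1/Z)\ge1-Z\ge\gamma^2/2$. For a symmetric matrix $Q$, $Z^Q$ means $\exp(Q\log Z)$. Let $s_i=-1$ for $i\in S$ and $s_i=1$ otherwise. We assume $\eta\ge2^{-n}$ throughout; for smaller $\eta$ the set $S$ is empty with probability at least $1-n2^{-n}$.

Zero rows are discarded, and unless stated otherwise the rows span $\R^d$. The \emph{strength} of the design is
\[
B(X)=\min_{V\subsetneq\R^d}\frac{|\{i:x_i\notin V\}|}{d-\dim V},
\]
where $V$ runs over proper linear subspaces. Its integer part is the largest number of disjoint bases among the rows \citep{Edm65}. For rows in general position, $B(X)=n/d$.

For $F\subset[n]$ and $c\in\R^n$, write $c(F)=\sum_{i\in F}c_i$, and let $\rk F$ be the rank of the rows in $F$. The base polytope $\mathcal B(X)$ is the convex hull of the indicator vectors of the bases. Its point of least Euclidean norm is denoted by $c=(c_i)$, and we call the $c_i$ the \emph{balanced leverages}. They sum to $d$. Like $B(X)$, they depend only on which rows are linearly independent.

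Polynomial time means deterministic time polynomial in the bit length of rational data $(X,y)$. The probability bounds of Section \ref{sec:ana} also hold for real data when the convex programs are solved exactly.

\section{Estimation by balanced spectral majority}\label{sec:bsm}

The first stage uses the design alone. For $t\in\R^n$ define
\[
\Sigma(t)=\sum_i e^{t_i}x_ix_i^\top,\qquad \ell_i(t)=e^{t_i}x_i^\top\Sigma(t)^{-1}x_i ,
\]
the weighted Gram matrix and its leverages. For a small $\alpha>0$, we solve
\begin{equation}\label{stage1}
\min_{t\in\R^n}\ \log\det\Sigma(t)+\frac\alpha2\|t\|_2^2 .
\end{equation}
At the computed $t$, abbreviate $\Sigma=\Sigma(t)$ and $\ell_i=\ell_i(t)$, and set
\[
\omega_i=1/(x_i^\top\Sigma^{-1}x_i),\qquad u_i=\omega_i^{1/2}\Sigma^{-1/2}x_i .
\]
The $u_i$ are unit vectors, and
\begin{equation}\label{iso}
\sum_i\ell_iu_iu_i^\top=I .
\end{equation}
Log-determinant programs are the standard route to radial isotropy \citep{Bar98,HM13}. That position does not exist when some subspace holds too many rows. With the ridge term, \eqref{stage1} has a solution for every design, and its leverages approach $c$.

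The second stage looks for a $\theta$ that fits a weighted majority of the observations in every direction. We say that the clean data form a \emph{spectral majority} if
\begin{equation}\label{maj}
\Gamma:=\sum_i s_i\omega_ix_ix_i^\top\succ0 .
\end{equation}
Let $\tilde x_i=(-y_i,x_i^\top)^\top$. Over symmetric matrices $M,M_1,\ldots,M_n$ with rows and columns indexed by $0,\ldots,d$, we solve
\begin{equation}\label{sdp}
\begin{gathered}
\min\ \sum_i\omega_i\tilde x_i^\top M_i\tilde x_i\qquad\text{s.t.}\quad M_{00}=1,\quad 0\preceq M_i\preceq M\ \ (i\in[n]),\\
\sum_i\omega_i(x_ix_i^\top)\otimes(2M_i-M)\succeq0 .
\end{gathered}
\end{equation}
The BSM estimate is $\hat\theta=(M_{10},\ldots,M_{d0})^\top$. In the intended solution, $M$ is the outer product of $(1,\theta^\top)^\top$ with itself, and $M_i$ equals $M$ or $0$ according as observation $i$ is kept or dropped. Thus \eqref{sdp} is a reduced form of the degree-four relaxation of \citet{CKMY21}, with the spectral constraint placed at exactly one half.

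\section{Computation}\label{sec:comp}

Let $L$ be an upper bound on $|\log\det(X_I)^2|$ over all bases $I$, where $X_I$ consists of the rows in $I$. For rational data, Hadamard's inequality supplies such an $L$ that is polynomial in the input length.

\medskip
\noindent\textbf{Algorithm 1} (BSM).
\begin{enumerate}
\item Set $\alpha=1/\{64n^6(2L+n)\}$ and $t=0$. Repeat $t\leftarrow t-\{\ell(t)+\alpha t\}/2$ for $C\alpha^{-1}\log(n/\alpha)$ steps, rounding so that each $e^{t_i}$ is rational. Compute the $\omega_i$.
\item Solve \eqref{sdp} to exponentially small error by the ellipsoid method.
\item Round the entries of $\hat\theta$ by continued fractions.
\end{enumerate}
The precisions are described in Appendix \ref{app:comp}. When the algorithm is run on a subset of the rows, $n$ keeps its original value.

\begin{theorem}\label{th:comp}
Algorithm 1 runs in polynomial time and has the following properties.

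(i) The leverages from Step 1 satisfy $\max_i|\ell_i-c_i|\le1/(4n^3)$.

(ii) If \eqref{maj} holds, every optimal solution of \eqref{sdp} has $\hat\theta=\theta^*$, and the algorithm returns $\theta^*$, whatever the responses in $S$ are.
\end{theorem}

\noindent\textbf{Remark 1}. The algorithm does not use $\eta$ or any knowledge of the distribution of the predictors. The conditioning of $X$ affects its running time, through $L$, but not its statistical behavior.

\section{Non-asymptotic analysis}\label{sec:ana}

In radial isotropic position, a given direction may be visible in only a $1/d$ fraction of the rows. Uniform convergence to additive accuracy $1/d$ then costs $d^3$ observations, which is the source of the earlier bound. We work instead with the matrix Laplace transform of \eqref{maj}, whose factors can be computed exactly because the $u_i$ have unit length.

\begin{theorem}\label{th:fixed}
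For every design of rank $d$, every $\theta^*$ and every adversary, the BSM estimator satisfies
\begin{equation}\label{main}
\EP(\hat\theta\ne\theta^*)\le2\sum_ic_iZ^{1/c_i}\le2d\,Z^{B(X)} .
\end{equation}
\end{theorem}

\noindent\textbf{Remark 1}. For rows in general position, $n\ge d\log(2d/\delta)/\log(1/Z)$ gives exact recovery with probability $1-\delta$, however ill conditioned $X$ may be.

\noindent\textbf{Remark 2}. If a group of invertible linear maps permutes the rows transitively, then $c_i=d/n$ by the uniqueness of $c$. An example is the evaluation of real multilinear polynomials of degree at most $m/2-\sqrt{m\log m}$ on $\{0,1\}^m$. There $n/d\ge m^2$ by Hoeffding's inequality. So these polynomials can be decoded at any fixed $\eta<1/2$, with probability tending to one.

\medskip
A design of low strength may not determine $\theta^*$. The loss is then confined to a few rows that are known in advance.

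\begin{corollary}\label{cor}
(i) Let $X$ be any design, of any rank, and let $B_0\ge1$ be an integer. From $X$ alone one can compute in polynomial time a subspace $V$ containing all but at most $dB_0$ rows. With probability at least $1-2dZ^{B_0}$, BSM applied to a subset of those rows recovers $x^\top\theta^*$ for all $x\in V$.

(ii) Let the $x_i$ be i.i.d.\ from any distribution, and take $B_0=\lceil2\gamma^{-2}\log(4d/\delta)\rceil$. If $n\ge Cd\{B_0+\log(2/\epsilon)\}/\epsilon$, then with probability at least $1-\delta$ the recovery in (i) succeeds and $V$ has mass at least $1-\epsilon$.
\end{corollary}

For full recovery under a random design, the predictors must leave each subspace often enough.

\medskip
\noindent{\sc Assumption $\mathcal A(\rho)$}. The $x_i$ are i.i.d., and $\EP(x_1\notin V)\ge\rho\,(d-\dim V)/d$ for every linear subspace $V$.
\medskip

This is weaker than the condition of \citet{DPT21}, which asks for $\EP(x_1\notin V)\ge\rho$ for all proper $V$. Inserting a lower bound for $B(X)$ into \eqref{main} would lose a constant, because the strength of a sample is set by its worst subspace. The first bound in \eqref{main} avoids that loss. A sample that does not span $\R^d$ counts as a failure below.

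\begin{theorem}\label{th:random}
Under $\mathcal A(\rho)$, for every $\theta^*$ and every adversary,
\[
\EP(\hat\theta\ne\theta^*)\le2d\exp\{-(1-Z)\rho n/d\} .
\]
In particular, $n\ge d\log(2d/\delta)/\{\rho(1-Z)\}$ gives exact recovery with probability at least $1-\delta$.
\end{theorem}

If constants are not a concern, a linear program can replace \eqref{sdp}. Choose, from the design alone, rational numbers $a_i$ of polynomial bit length with $\ell_i\omega_i^{1/2}\le a_i\le2\ell_i\omega_i^{1/2}$.

\begin{theorem}\label{th:lad}
For every design of rank $d$, with probability at least $1-2n\exp\{-\gamma^2B(X)/80\}$,
\begin{equation}\label{l1maj}
\sum_is_ia_i|x_i^\top\Delta|\ge\frac\gamma2\sum_ia_i|x_i^\top\Delta|\qquad\text{for all }\Delta\in\R^d .
\end{equation}
On this event $\theta^*$ is the unique minimizer of $\sum_ia_i|y_i-x_i^\top\theta|$.
\end{theorem}

The proof adapts the contraction argument that \citet{CP15} use for $\ell_1$ Lewis weights.

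\section{Minimax lower bound and sample size comparison}\label{sec:low}

The sample sizes in Theorems \ref{th:fixed} and \ref{th:random} cannot be lowered by any constant factor, even with unlimited computation.

\begin{theorem}\label{th:low}
Fix $\eta\in(0,1/2)$ and $\epsilon\in(0,1)$, and let $d\to\infty$.

(i) For any positive integer $B\le(1-\epsilon)\log d/\log(1/Z)$, there are a design of strength $B$ and an adversary such that $\inf_{\hat\theta}\sup_{\theta^*}\EP(\hat\theta\ne\theta^*)\to1$.

(ii) For any $\rho=\rho_d\in(0,1]$ and $n\le(1-\epsilon)d\log d/\{\rho(1-Z)\}$, the same conclusion holds for some distribution satisfying $\mathcal A(\rho)$.
\end{theorem}

Table \ref{tab} collects the results. Sharpness refers to the classes in Theorem \ref{th:low}, and it need not hold for each design. For rows in general position, exhaustive search succeeds once $n\ge d+2|S|$. There our bound is optimal up to the factor $\log d$, and we do not know whether an efficient method can remove that factor.

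\begin{table}[h]
\centering
\caption{Sample sizes for exact recovery in the linear model. Both algorithms run in polynomial time.}\label{tab}
\medskip
\begin{tabular}{lll}
\hline
&Condition&Sample size\\
\hline
\citet{DPT21}&hyperplane mass $\le1-\rho$&$\tilde O(d^3/(\rho\gamma^2))$\\
BSM&$\mathcal A(\rho)$&$(1+o(1))\,d\log d/\{\rho(1-Z)\}$\\
\hline
\textbf{Minimax}&$\mathcal A(\rho)$&$(1-o(1))\,d\log d/\{\rho(1-Z)\}$\\
\hline
\end{tabular}
\end{table}

\section{ReLU regression}\label{sec:relu}

Now let the $x_i$ be i.i.d., and replace \eqref{model} by $y_i=(x_i^\top\theta^*)_+$ for $i\notin S$. \citet{DPT21} assume that every closed homogeneous halfspace has mass at least $\lambda$, and that conditionally on such a halfspace no hyperplane has mass above $1-\rho$. They use $\tilde O(d^3/(\rho\lambda^2\gamma^2))$ observations. Their assumptions imply the following one with $\tau=\rho\lambda$.

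\medskip
\noindent{\sc Assumption $\mathcal R(\tau)$}. For all nonzero $v,w\in\R^d$, $\EP(w^\top x_1\ge0,\ v^\top x_1\ne0)\ge\tau$.

\begin{theorem}\label{th:relu}
Under $\mathcal R(\tau)$, a polynomial-time algorithm recovers $\theta^*$ with probability at least $1-\delta$ whenever
\[
n\ge\frac{Cd}{\tau\gamma^2}\Big\{d\log\frac{2d}{\tau\gamma}+\log\frac1\delta\Big\}.
\]
\end{theorem}

The algorithm is their cutting-plane method, with the weights of Theorem \ref{th:lad}. We do not claim that the order $d^2$ is optimal.

Without such an assumption, one can still ask for a predictor that is correct on most of the distribution, as in Corollary \ref{cor}(ii). \citet{DPT21} posed this as an open problem and suspected it to be hard. We confirm their suspicion under the sparse noisy parity assumption; see \citet{Ale03} and \citet{ABW10} for assumptions of this type.

\medskip
\noindent{\sc Assumption $\mathcal P$}. For every $\nu\in(0,1/2)$ and $a\in\mathbb N$ there is an odd $k\ge3$ with the following property. Draw $N^a$ independent pairs $(I,b)$, where $I$ is a uniform $k$-subset of $[N]$. In the planted case, a uniform $\sigma\in\{\pm1\}^N$ is fixed first, and $b$ equals $\prod_{j\in I}\sigma_j$, flipped with probability $\nu$. In the null case, $b$ is a uniform sign. No randomized polynomial-time algorithm distinguishes the two cases with advantage $1/2$ for all large $N$.

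\begin{theorem}\label{th:hard}
Assume $\mathcal P$ and fix any $\eta\in(0,1/2)$. No algorithm running in time polynomial in $d$ and $1/\epsilon$ can output, with probability $9/10$, a polynomial-time computable $h$ such that
\[
\EP_x\{|h(x)-(x^\top\theta^*)_+|\ge1/2\}\le\epsilon
\]
for every distribution on $\{0,\pm1\}^d$, every $\theta^*$ and every adversary. This remains true when all responses lie in $\{0,1\}$.
\end{theorem}

\noindent\textbf{Remark 1}. For Massart halfspaces, reaching the optimal error is known to be hard for statistical queries \citep{CKMY20} and under the learning-with-errors assumption \citep{DKMR22}. A ReLU response reveals the value of $x^\top\theta^*$ on the positive side, so hardness for signs does not transfer in general. We use a conjunction, for which that value is always one. Encoding random constraints as examples follows \citet{Dan16}.

\appendix
\section{Proofs of main theorems}

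We use three standard facts.

\begin{itemize}
\item[(F1)] For independent bounded random symmetric matrices $Y_i$, we have $\EE\tr\exp(\sum_iY_i)\le\tr\exp(\sum_i\log\EE e^{Y_i})$ \citep[Lemma 3.4]{Tro12}.
\item[(F2)] For independent uniform signs $\varepsilon_i$, a bounded set $T\subset\R^n$ and a convex increasing $G$, we have $\EE G(\sup_{t\in T}\sum_i\varepsilon_i|t_i|)\le\EE G(\sup_{t\in T}\sum_i\varepsilon_it_i)$ \citep[proof of Theorem 4.12]{LT91}.
\item[(F3)] On a class of sets of VC dimension $O(d)$, empirical frequencies converge uniformly in probability. If $n\ge C\{d\log(2/p)+\log(1/\delta)\}/p$, then with probability at least $1-\delta$ every set of mass at least $p$ in the class contains more than $pn/2$ sample points \citep{Vap98}.
\end{itemize}
Complements of subspaces, homogeneous halfspaces, and intersections of one set of each kind all form classes of VC dimension $O(d)$.

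\subsection{Proof of Theorem \ref{th:comp}}\label{app:comp}

The first assertion of the next lemma is due to \citet{Fuj80}.

\begin{lemma}\label{lem:tight}
For $r\ge0$, let $F_r=\{i:c_i\le r\}$. Then $c(F_r)=\rk F_r$. Moreover, each $c_i$ is a fraction with denominator at most $n$, and $1/n\le c_i\le1/B(X)$.
\end{lemma}

(i) Let $f(t)=\log\det\Sigma(t)$. The Cauchy--Binet formula gives
\[
f(t)=\log\sum_Ie^{t(I)}\det(X_I)^2,
\]
where $I$ runs over the bases. Hence $\nabla f(t)=\ell(t)$ is the vector of inclusion probabilities under the law $p(I)=e^{t(I)-f(t)}\det(X_I)^2$. In particular, $\ell(t)\in\mathcal B(X)$ and $f$ is convex. The Hessian of $f$ is $\mathrm{diag}(\ell)$ minus the entrywise square of the weighted hat matrix. That square is positive semidefinite, so $0\preceq\nabla^2f\preceq I$.

Average the identity $f(t)=t(I)+\log\det(X_I)^2-\log p(I)$ under $p$, whose entropy is at most $n$. This gives $f(t)\le\langle\ell(t),t\rangle+L+n$. On the other hand, $f(t)\ge\max_It(I)-L\ge\langle c,t\rangle-L$. Therefore
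\[
\langle c-\ell(t),t\rangle\le2L+n .
\]
At the minimizer $\bar t$ of \eqref{stage1}, we have $\bar t=-\bar\ell/\alpha$ with $\bar\ell=\ell(\bar t)$. Thus $\langle\bar\ell-c,\bar\ell\rangle\le\alpha(2L+n)$. Since $c$ has least norm, $\langle\bar\ell-c,c\rangle\ge0$. Subtracting, we get
\[
\|\bar\ell-c\|_2^2\le\alpha(2L+n)=(8n^3)^{-2}.
\]

The iteration in Step 1 is a contraction with factor $1-\alpha/2$ and fixed point $\bar t$, and $\|\bar t\|_2\le\sqrt n/\alpha$. Rounding errors of norm at most $\alpha/(32n^3)$ per step add up to at most $1/(16n^3)$. So the stated number of steps brings $t$ within $1/(8n^3)$ of $\bar t$. As $\ell(\cdot)$ is $1$-Lipschitz, (i) follows. All iterates have polynomially bounded norm, and so the numbers $e^{t_i}$ and $\omega_i$ need only polynomially many bits.

(ii) Let $z=(1,\theta^{*\top})^\top$. Take $M=zz^\top$, with $M_i=M$ for $i\notin S$ and $M_i=0$ for $i\in S$. The last constraint of \eqref{sdp} reads $\Gamma\otimes M\succeq0$. So this point is feasible, and the optimal value is zero.

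Now take any feasible point, with objective value $v$. Let $J=[-\theta^*,\ I_d]$, $K=JMJ^\top$ and $K_i=JM_iJ^\top$. The vector $g=\sum_{j=1}^de_j\otimes J^\top e_j$ satisfies
\[
g^\top\{(xx^\top)\otimes A\}g=x^\top JAJ^\top x
\]
for all $x$ and $A$. Testing the last constraint against $g$ yields
\[
0\le\sum_i\omega_i\,x_i^\top(2K_i-K)x_i .
\]
For $i\notin S$, we have $J^\top x_i=\tilde x_i$, and so $x_i^\top K_ix_i=\tilde x_i^\top M_i\tilde x_i$. For $i\in S$, we have $2K_i-K\preceq K$. It follows that $\tr(\Gamma K)\le2v$. Because $M\succeq0$ and $M_{00}=1$, we also have $M\succeq Me_0e_0^\top M$. Since $JMe_0=\hat\theta-\theta^*$, this gives
\begin{equation}\label{stab}
(\hat\theta-\theta^*)^\top\Gamma(\hat\theta-\theta^*)\le2v .
\end{equation}
Every optimal solution therefore has $\hat\theta=\theta^*$.

It remains to check the running time. By \eqref{maj}, the clean rows span $\R^d$, so $\theta^*$ solves a nonsingular subsystem of $X\theta=y$. By Cramer's rule, its entries have numerators and denominators bounded by a known integer $D$ of polynomial bit length. Similarly, $\Gamma$ is a positive definite rational matrix of polynomial bit length. Its least eigenvalue is thus at least a known $\kappa>0$ of polynomial bit length, uniformly in $S$.

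Add the constraint $\tr M\le2(d+1)D^2$, which retains the solution above. The feasible set is now bounded. At $M=I$, $M_i=3I/4$, all inequalities are strict, the last matrix being $\frac12\sum_i\omega_i(x_ix_i^\top)\otimes I$. So within $\{M_{00}=1\}$ the feasible set contains a known ball whose radius has polynomial bit length. Under these conditions the ellipsoid method \citep{GLS88} finds in polynomial time a feasible point with $v<\kappa/(8D^4)$. By \eqref{stab}, $\|\hat\theta-\theta^*\|_2<1/(2D^2)$. Each entry of $\theta^*$ is then the unique nearest fraction with denominator at most $D$, and continued fractions find it. \qed

\paragraph{Proof of Lemma \ref{lem:tight}}
The point $c$ minimizes $\langle c,c'\rangle$ over $c'\in\mathcal B(X)$, and
\[
\langle c,c'\rangle=\int_0^1\{d-c'(F_r)\}\,dr .
\]
Every $c'\in\mathcal B(X)$ has $c'(F_r)\le\rk F_r$. The basis chosen greedily in increasing order of $c_i$ attains equality for all $r$. Hence $c(F_r)=\rk F_r$ for almost all $r\in[0,1)$, and by right continuity for all of them. The case $r\ge1$ is trivial.

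The rows are nonzero, so $F_0$ is empty. Comparing consecutive level sets shows that each value of $c$, multiplied by its multiplicity, is a positive integer. Finally, let $F=\{i:c_i<c_{\max}\}$ and let $V$ be its span. Then $d-\dim V=c_{\max}(n-|F|)>0$, and at most $n-|F|$ rows lie outside $V$. So $B(X)\le1/c_{\max}$. \qed

\subsection{Proofs of Theorem \ref{th:fixed} and Corollary \ref{cor}}

By Theorem \ref{th:comp}, it suffices to bound the probability that $\Sigma^{-1/2}\Gamma\Sigma^{-1/2}=\sum_is_iu_iu_i^\top$ is not positive definite. Let $\vartheta=\frac12\log\{(1-\eta)/\eta\}$ and $Y_i=-\vartheta s_iu_iu_i^\top$. Since $\EE e^{-\vartheta s_i}=Z$ and $u_iu_i^\top$ is a projection,
\[
\log\EE e^{Y_i}=(\log Z)\,u_iu_i^\top .
\]
On the event in question, $\tr\exp(\sum_iY_i)\ge1$. Markov's inequality and (F1) give
\[
\EP(\hat\theta\ne\theta^*)\le\tr Z^Q,\qquad Q=\sum_iu_iu_i^\top .
\]

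Let $v_1,\ldots,v_d$ be orthonormal eigenvectors of $Q$. The $j$th eigenvalue is the average of the numbers $1/\ell_i$ with weights $\ell_i\langle u_i,v_j\rangle^2$, and these weights sum to one by \eqref{iso}. By Jensen's inequality,
\[
\tr Z^Q\le\sum_j\sum_i\ell_i\langle u_i,v_j\rangle^2Z^{1/\ell_i}=\sum_i\ell_iZ^{1/\ell_i}.
\]
Theorem \ref{th:comp}(i) and $c_i\ge1/n$ imply
\begin{equation}\label{close}
\ell_i\le\Big(1+\frac1{4n^2}\Big)c_i,\qquad \frac1{\ell_i}\ge\frac1{c_i}-\frac{\ell_i-c_i}{c_i^2}\ge\frac1{c_i}-\frac1{4n}.
\end{equation}
Also $1/Z\le2^{n/2}$, because $\eta\ge2^{-n}$. Hence $\ell_iZ^{1/\ell_i}\le\frac54\,2^{1/8}c_iZ^{1/c_i}$, which proves the first bound in \eqref{main}. The second follows from $\sum_ic_i=d$ and Lemma \ref{lem:tight}.

For the corollary, work in rational coordinates on the span of the rows. Rounding $\ell_i$ to the nearest fraction with denominator at most $n$ gives $c_i$ exactly. Let $F=F_{1/B_0}$ and let $V$ be its span. Since $\sum_ic_i\le d$, at most $dB_0$ nonzero rows lie outside $F$. If $F$ is empty, there is nothing to recover. Otherwise, for each proper subspace $V'$ of $V$, Lemma \ref{lem:tight} gives
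\[
\dim V-\dim V'\le c(F)-c(\{i\in F:x_i\in V'\})\le\frac{|\{i\in F:x_i\notin V'\}|}{B_0}.
\]
So the rows in $F$ have strength at least $B_0$ within $V$, and Theorem \ref{th:fixed} proves (i). In (ii), we have $2dZ^{B_0}\le\delta/2$ and $dB_0\le\epsilon n/2$. Apply (F3) to complements of subspaces. \qed

\subsection{Proof of Theorem \ref{th:random}}

For an invertible matrix $T$, let $u_T(x)=Tx/\|Tx\|_2$, with $u_T(0)=0$. Define
\[
Q_T=\sum_iu_T(x_i)u_T(x_i)^\top,\qquad G(X)=\inf_T\tr Z^{Q_T}\in[0,d].
\]
The infimum may be restricted to rational $T$, so $G$ is measurable. The next lemma compares the balanced leverages with every radial rescaling at once.

\begin{lemma}\label{lem:order}
If $X$ has rank $d$, then $\sum_ic_iZ^{1/c_i}\le G(X)$.
\end{lemma}

If $X$ has smaller rank, every $Q_T$ is singular and $G(X)\ge1$. In both cases the conditional failure probability is at most $2G(X)$. It therefore suffices to prove
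\begin{equation}\label{EG}
\EE G(X)\le d\{1-(1-Z)\rho/d\}^n .
\end{equation}

Suppose first that the rows are i.i.d.\ from a law for which some fixed $T$ satisfies $\EE u_Tu_T^\top\succeq qI$. We have $Z^{uu^\top}=I-(1-Z)uu^\top$ whenever $\|u\|_2\in\{0,1\}$. So (F1) gives
\begin{equation}\label{pop}
\EE G(X)\le\EE\tr Z^{Q_T}\le d\{1-(1-Z)q\}^n .
\end{equation}

For the general case, draw $m$ i.i.d.\ points from the given law, and let $X'$ consist of $n$ draws with replacement from them. Some index repeats with probability at most $n^2/m$. Hence $|\EE G(X')-\EE G(X)|\le dn^2/m$.

Fix $\rho'<\rho$. By (F3), with probability tending to one as $m\to\infty$, the empirical law of the $m$ points satisfies $\mathcal A(\rho')$. The points then have strength at least $m\rho'/d$. Solve \eqref{stage1} for them and take $T=\Sigma^{-1/2}$. By Lemma \ref{lem:tight} and \eqref{close}, their leverages are at most $(1+1/m)d/(m\rho')$. By \eqref{iso}, the empirical law therefore meets the hypothesis of \eqref{pop} with $q=\rho'/\{(1+1/m)d\}$. Apply \eqref{pop} conditionally on the $m$ points, and use $G\le d$ on the remaining event. Letting $m\to\infty$ and then $\rho'\uparrow\rho$ proves \eqref{EG}. \qed

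\paragraph{Proof of Lemma \ref{lem:order}}
Discard zero rows and fix $T$. For $r>0$, let $F=F_{1/r}$, and let $\Pi$ be the orthogonal projection onto the span of $\{Tx_i:i\in F\}$. Then $\tr\Pi=\rk F$ and $\tr(\Pi Q_T)\ge|F|$. By Lemma \ref{lem:tight},
\[
\sum_ic_i(1/c_i-r)_+=|F|-r\rk F\le\tr\{\Pi(Q_T-rI)\}\le\tr(Q_T-rI)_+ .
\]
In addition, $\sum_ic_i=\tr I$ and $\sum_ic_i(1/c_i)=\tr Q_T$. For $s\ge0$,
\[
Z^s=1+s\log Z+(\log Z)^2\int_0^\infty Z^r(s-r)_+\,dr .
\]
Apply this identity to the numbers $1/c_i$ and to the eigenvalues of $Q_T$, and compare term by term. \qed

\subsection{Proof of Theorem \ref{th:lad}}

Write $a_i=r_i\ell_i\omega_i^{1/2}$ with $r_i\in[1,2]$, and let $B=B(X)$. Let $\mathcal H$ be the set of vectors $h=(a_ix_i^\top\Delta)_i$ with $\|h\|_1\le1$. Inequality \eqref{l1maj} holds if
\[
W:=\sup_{h\in\mathcal H}\sum_i(\gamma-s_i)|h_i|\le\gamma/2 .
\]
With $v=\Sigma^{1/2}\Delta$, we have $h_i=r_i\ell_i\langle u_i,v\rangle$. By \eqref{iso}, $v=\sum_j(h_j/r_j)u_j$. So for any $\zeta\in\R^n$,
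\begin{equation}\label{maxj}
\sup_{h\in\mathcal H}\sum_i\zeta_ih_i\le\max_j\Big|\sum_i\zeta_ir_i\ell_i\langle u_i,u_j\rangle\Big| .
\end{equation}
For each $j$, the squares of the coefficients on the right sum to at most $4\max_i\ell_i\le5/B$, by \eqref{iso}, \eqref{close} and Lemma \ref{lem:tight}.

Let $s'$ be an independent copy of $s$, and put $\zeta=s'-s$. The $\zeta_i$ are independent and symmetric, and $\EE e^{t\zeta_i}\le e^{t^2}$ by Hoeffding's lemma. Use Jensen's inequality with $\EE s_i'=\gamma$, then (F2) conditionally on the $|\zeta_i|$, and then \eqref{maxj}. For $\vartheta>0$, this gives
\[
\EE e^{\vartheta W}\le\EE\exp\Big(\vartheta\sup_{\mathcal H}\sum_i\zeta_i|h_i|\Big)\le\EE\exp\Big(\vartheta\sup_{\mathcal H}\sum_i\zeta_ih_i\Big)\le2n\,e^{5\vartheta^2/B}.
\]
Markov's inequality with $\vartheta=\gamma B/20$ yields the stated probability. By the triangle inequality, the weighted absolute loss at $\theta^*+\Delta$ exceeds that at $\theta^*$ by at least the left side of \eqref{l1maj}. This is positive for $\Delta\ne0$. \qed

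\subsection{Proof of Theorem \ref{th:low}}

In both parts, every nonzero row is a coordinate vector, $\theta^*$ is uniform on $\{\pm1\}^d$, and the adversary changes the sign of every response in $S$. The posterior is a product over the coordinates. So the rule that maximizes the probability of exact recovery takes a majority vote in each coordinate. It fails whenever some coordinate has more corrupted observations than clean ones. If these $d$ events are independent, each with probability $q$, then no estimator succeeds with probability above $(1-q)^d$.

(i) Take $B$ copies of each coordinate vector. This design has strength $B$. With $j=\lfloor B/2\rfloor+1$,
\[
q\ge\binom Bj\eta^j(1-\eta)^{B-j}\ge\frac{\eta Z^B}{2(B+1)} .
\]
Since $Z^B\ge d^{-(1-\epsilon)}$ and $B=O(\log d)$, we get $dq\to\infty$.

(ii) Give mass $\rho/d$ to each coordinate vector and mass $1-\rho$ to zero. Then $\mathcal A(\rho)$ holds. Let the sample size be Poisson with mean $\mu d/\rho$, where $\mu=(1-\epsilon/2)\log d/(1-Z)$. It exceeds $n$ with probability tending to one, so it suffices to treat this experiment.

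The clean and corrupted counts of all coordinates are now independent Poisson variables, with means $\mu(1-\eta)$ and $\mu\eta$. Let $k=\lfloor\mu Z/2\rfloor$, and consider the event that the two counts equal $k$ and $k+1$. Using $k!\le e\sqrt k\,(k/e)^k$, we obtain for large $d$
\[
q\ge e^{-\mu}\frac{(\mu Z/2)^{2k}}{(k!)^2}\,\frac{\mu\eta}{k+1}\ge e^{-\mu(1-Z)-4}\frac{\mu\eta}{k(k+1)} .
\]
The right side has order $d^{-(1-\epsilon/2)}/\log d$, and again $dq\to\infty$. \qed

\subsection{Proof of Theorem \ref{th:relu}}

For $\theta\in\R^d$, let $P_\theta=\{i:x_i\ne0,\ x_i^\top\theta\ge0\}$. By (F3) and $\mathcal R(\tau)$, with probability at least $1-\delta/2$, every $P_\theta$ has at least $\tau n/2$ rows outside every proper subspace. Its strength is then at least $\tau n/(2d)$.

By Sauer's lemma, there are at most $(n+1)^d$ distinct sets $P_\theta$. Condition on $X$, and apply Theorem \ref{th:lad} to each of them with its own weights. Then \eqref{l1maj} holds for all of them, except with probability
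\[
2n(n+1)^d\exp\{-\gamma^2\tau n/(160d)\}\le\delta/2 .
\]
Assume both events. The clean rows in $P_{\theta^*}$ span $\R^d$ and satisfy $x_i^\top\theta^*=y_i$. So the entries of $\theta^*$ again have numerators and denominators bounded by a known $D$ of polynomial bit length.

Given $\theta$, let $\xi_i=1$ if $x_i^\top\theta\ge y_i$, and $\xi_i=-1$ otherwise. With the weights of $P_\theta$, define
\[
g(\theta)=\sum_{i\in P_\theta}a_i\xi_ix_i .
\]
Consider a clean $i\in P_\theta$. If $\xi_i=1$, then $x_i^\top\theta\ge y_i\ge x_i^\top\theta^*$. If $\xi_i=-1$, then $y_i>0$, and so $x_i^\top\theta^*=y_i>x_i^\top\theta$. In both cases $\xi_ix_i^\top(\theta-\theta^*)=|x_i^\top(\theta-\theta^*)|$. By \eqref{l1maj} and $\gamma\ge1/n$, there is a known $\beta>0$ of polynomial bit length such that, for all $\theta$,
\begin{equation}\label{cut}
g(\theta)^\top(\theta-\theta^*)\ge\beta\|\theta-\theta^*\|_2,\qquad\|g(\theta)\|_2\le1/\beta .
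\end{equation}

Run the ellipsoid method from the ball of radius $2\sqrt d\,D$, keeping the halfspace $\{v:g(\theta)^\top(v-\theta)\le0\}$ at each center $\theta$. If $g(\theta)=0$, then $\theta=\theta^*$. Let $r=1/(2D^2)$. By \eqref{cut}, a center at distance at least $r$ from $\theta^*$ does not cut the ball of radius $\beta^2r$ about $\theta^*$. The volume of the ellipsoid shrinks geometrically, so one of polynomially many centers is at distance less than $r$. Rounding all the centers gives a list that contains $\theta^*$.

To compare two distinct candidates $v$ and $v'$, let $\bar v$ be their midpoint. Keep $v$ if $g(\bar v)^\top(v-\bar v)<0$, and keep $v'$ otherwise. By \eqref{cut}, $\theta^*$ survives every comparison, so successive comparisons return it. \qed

\subsection{Proof of Theorem \ref{th:hard}}

Suppose that such a learner exists and uses at most $(d/\epsilon)^{a_0}$ examples, with $a_0$ an integer. Decreasing $\eta$ if necessary, take it rational. Apply $\mathcal P$ with $\nu=\eta^2/4$ and $a=a_0+1$ to obtain an odd $k$. Set
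\[
d=N+1,\qquad\pi=\eta/(2+\eta),\qquad\epsilon=\pi4^{-k}/8 .
\]

Each example has the form $x=(\sum_{j\in U}v_je_j,\,1)$, where $U$ is a $2k$-subset of $[N]$ and $v\in\{\pm1\}^U$. It is generated as follows.
\begin{itemize}
\item With probability $\pi$, draw $(U,v)$ uniformly and set $y=1$.
\item Otherwise, take a fresh pair $(I,b)$ and extend $I$ to $U$ uniformly. Draw $v$ uniformly subject to $\prod_{j\in I}v_j=-b$, and set $y=0$.
\end{itemize}
In the null case, $(U,v)$ is uniform in both branches, so $y$ is independent of $x$.

In the planted case, let $z_j=v_j\sigma_j$ for $j\in U$, and let $\theta^*=(\sigma/2,\,1-k)$. Then $x^\top\theta^*=1-|\{j:z_j=-1\}|$. So $(x^\top\theta^*)_+$ is the indicator of the event $E=\{z_j=1\text{ for all }j\in U\}$.

In the second branch, $U$ is uniform, and given $U$ the set $I$ is a uniform $k$-subset of it. Hence $(U,v)$ has density
\[
\phi(z)=1-(1-2\nu)\,\EE_I\prod_{j\in I}z_j
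\]
with respect to the uniform law. On $E$, we have $\phi=2\nu$.

Off $E$, we claim that $\phi\ge1/2$. If all $z_j=-1$, the product is $-1$ because $k$ is odd. Otherwise, choose $j,j'$ with $z_j\ne z_{j'}$. Exactly one of them lies in $I$ with probability $k/(2k-1)>1/2$, and on that event exchanging them reverses the sign of the product. So the expectation is at most $1/2$, which proves the claim.

Since $\pi/(1-\pi)=\eta/2$, it follows that
\[
\EP(y=1\mid x)\le\frac{\eta/2}{\eta/2+1/2}\le\eta\quad\text{off }E,\qquad
\EP(y=0\mid x)=\frac{2\nu}{\eta/2+2\nu}\le\eta\quad\text{on }E .
\]
Thus each response is wrong with some probability $\eta(x)\le\eta$. An adversary produces exactly this law by flipping each response in $S$ with probability $\eta(x)/\eta$.

Run the learner to obtain $h$, and consider
\[
m(h)=\EE\big[\mathbf 1\{h(x)\ge1/2\}\,(y-\pi)\big]
\]
for a fresh example. In the null case, $m(h)=0$. In the planted case, with probability $9/10$ the events $\{h\ge1/2\}$ and $E$ differ on a set of mass at most $\epsilon$. Then
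\[
m(h)\ge\EP(E)(1-\eta-\pi)-\epsilon\ge\pi4^{-k}/4-\epsilon=\epsilon .
\]
With $O(\epsilon^{-2})$ fresh examples, we estimate $m(h)$ within $\epsilon/3$ with probability $9/10$, and we declare the planted case if the estimate exceeds $\epsilon/2$. This test has advantage at least $0.7$. As $k$ and $\epsilon$ do not depend on $N$, it runs in polynomial time and uses at most $N^a$ pairs for large $N$. This contradicts $\mathcal P$. \qed

\end{document}
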